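\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{The endpoint regularity criterion for the Landau-Lifshitz-Gilbert equation without maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2003, Escauriaza, Seregin and \v{S}ver\'ak proved that Navier-Stokes flows which remain bounded in $L^3$ are smooth. C.~Wang later found an analogue for the harmonic map heat flow. In 2011, C.~Melcher asked whether an arbitrary weak solution $u$ of the Landau-Lifshitz-Gilbert equation is regular when $\n u\in L^\infty(0,T;L^n(\R^n))$. For this equation the energy density obeys no maximum principle, and no parabolic monotonicity formula is known.

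We show that the answer is yes, for every $n\geq 3$ and every positive damping, with no smallness assumption. We also show that if a smooth solution develops a singularity, then the $L^n$ norm of its gradient on each ball around the singular point tends to infinity, and not only along a sequence of times. Both results are local and hold for all closed almost Hermitian targets.

In the proof, as in G.~Koch's work on liquid crystals inequalities, a local energy inequality and an elliptic equation at fixed times replace a missing maximum principle. We combine them with a backward uniqueness theorem for complex diffusions in a half-space.
\end{abstract}

\section{Introduction}
\noindent
Fix $n\geq 3$, a closed smooth submanifold $N\subset\R^L$, and real numbers $\alpha>0$ and $\beta$, normalized by a change of time scale so that $\alpha^2+\beta^2=1$. If $\beta\neq0$, we suppose that $N$ carries a smooth orthogonal almost complex structure $J$. If $\beta=0$, we set $J=0$. For $\Omega\subseteq\R^n$ open and $T\in(0,\infty)$, we consider maps $u:\Omega_T:=\Omega\times(0,T)\to N$ satisfying
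\begin{equation}\label{llg}
\boxed{\ \p_tu=\alpha\,\tau(u)+\beta J(u)\tau(u)\, ,\qquad \tau(u):=\D u-\II(u)(\n u,\n u)\, .\ }
\end{equation}
Here $\II$ is the second fundamental form of $N$, so that the tension field $\tau(u)$ is the tangential part of $\D u$. When $N=\mathbb S^2$ and $J(y)\xi=y\times\xi$, this is the Landau-Lifshitz-Gilbert (LLG) equation of ferromagnetism. When $\beta=0$, it is the harmonic map heat flow.

Let $P(y)$ be the orthogonal projection onto $T_yN$, and extend $J(y)$ by zero on the normal space. Then $J(y)$ is a skew-symmetric $L\times L$ matrix. With $\A(y):=\alpha I-\beta J(y)$, the equation takes Gilbert's form
\begin{equation}\label{gilbert}
\A(u)\p_tu=\D u-\II(u)(\n u,\n u)\, .
\end{equation}
We write $Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0)$ for $z_0=(x_0,t_0)$, and omit the center when it is the origin. Unless otherwise indicated, constants depend only on $n$, $N$, $J$ and $\alpha$.

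\begin{definition}
A map $u:\Omega_T\to N$ is a {\em weak solution} if $\n u,\p_tu\in L^2(\Omega_T)$ and (\ref{gilbert}) holds in $\mathcal D'(\Omega_T)$. It is a {\em strong solution} if in addition $\n^2u\in L^2_{\loc}(\Omega_T)$. A point $z_0\in\Omega\times(0,T]$ is {\em regular} if $u$ is smooth on $\overline{Q_r(z_0)}$ for some $r>0$.
\end{definition}

For $N=\mathbb S^2$ this includes the weak solutions of \cite{mel12}.\footnote{At a fixed time put $\langle\tau,\varphi\rangle:=\int(|\n u|^2u\cdot\varphi-\n u:\n\varphi)$ for $\varphi\in H^1\cap L^\infty$. The definition in \cite{mel12} reads $\int\p_tu\cdot\varphi=\langle\tau,\A(u)\varphi\rangle$. Multiplication by $\A(u)$ is a bijection of $H^1\cap L^\infty$, and (\ref{gilbert}) follows.} Global weak solutions of LLG were constructed by Alouges and Soyeur \cite{as}. Weak solutions can be discontinuous everywhere, as the harmonic maps of Rivi\`ere \cite{riv} show. Smooth solutions can blow up, as Ding and Wang \cite{dw} proved for $n=3,4$. Partial regularity for $n\leq4$ is due to Moser \cite{mos05}, Melcher \cite{mel05} and Wang \cite{wang06}; see also Liu \cite{liu} for solutions satisfying a stationarity condition.

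The equation is invariant under $u\mapsto u(rx,r^2t)$, and so is the norm of $\n u$ in $L^\infty_tL^n_x$. Melcher \cite{mel12} proved global regularity for LLG when $\|\n u(0)\|_{L^n}$ is small. Lin, Lai and Wang \cite{llw} and Guti\'errez and de Laire \cite{gl} obtained small data results in a Morrey space and in BMO, respectively. For large solutions there are continuation criteria such as $\n u\in L^2_tL^\infty_x$ (see \cite{mel12}), whose norms become small on short time intervals. The norm of $L^\infty_tL^n_x$ has no such property.

For the Navier-Stokes equations, the corresponding endpoint case is the theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite{ess}. For the harmonic map heat flow, Wang \cite{wang08} proved that weak solutions with $\n u\in L^\infty_tL^n_x$ are smooth when $n\geq4$. He also proved that $\|\n u(t)\|_{L^n}$ is unbounded at the first singular time of a smooth solution when $n\geq3$. Melcher observed in the introduction of \cite{mel12} that this argument depends on features special to the heat flow, and raised the following question, which to our knowledge has remained open:
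\begin{center}
{\bf Is every weak solution of LLG with $\n u\in L^\infty(0,T;L^n(\R^n))$ regular?}
\end{center}
Two ingredients are missing when $\beta\neq0$. The first is $\e$-regularity in all dimensions, which for the heat flow comes from Struwe's monotonicity formula and the maximum principle for the energy density \cite{str}. The second is backward uniqueness, since the theorem in \cite{ess} concerns the real heat operator.

For the first, our strategy resembles that of Koch \cite{koch}, who extended the Caffarelli-Kohn-Nirenberg theory \cite{ckn} to a liquid crystals inequality without a maximum principle. He keeps the local energy inequality and an elliptic equation at fixed times. He then introduces one more scale-invariant quantity, which measures the term that a pointwise bound would have controlled, and closes the iteration by interpolation. In our setting the elliptic equation is $\tau(u)=\A(u)\p_tu$, and the extra quantity is $r^{4-n}\int_{B_r}|\tau(u)|^2$. Interpolation shows that the set where this quantity is large carries a superlinearly small amount of energy.

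For the second, our key observation is that $(P(u)-iJ(u))\n u$ satisfies a differential inequality for the scalar operator $\p_t-(\alpha+i\beta)\D$. For a suitable class of Carleman weights, the terms created by $\beta$ cancel exactly.

We can now state our main result.

\begin{thm}\label{main}
Let $n\geq3$, and let $u$ be a weak solution of (\ref{llg}) in $\Omega_T$.
\begin{enumerate}
\item If $\n u\in L^\infty(0,T;L^n(\Omega))$, then $u\in C^\infty(\Omega\times(0,T])$.
\item If $u$ is a strong solution (for example, if $u$ is smooth in $\Omega_T$), $x_0\in\Omega$, and $(x_0,T)$ is not regular, then
$$\lim_{t\nearrow T}\|\n u(t)\|_{L^n(B_\rho(x_0))}=\infty\qquad\textrm{for every ball}\ B_\rho(x_0)\subseteq\Omega\, .$$
\end{enumerate}
\end{thm}

The first assertion answers Melcher's question. The second shows that a bound along one sequence of times already prevents blow-up; we have not found this statement in the literature even for $\beta=0$. Its Navier-Stokes counterparts are due to Seregin \cite{ser} and, in localized form, to Albritton and Barker \cite{ab}.

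\begin{cor}\label{cauchy}
Let $N=\mathbb S^2$, $u_\infty\in\mathbb S^2$, and let $u_0:\R^n\to\mathbb S^2$ satisfy $u_0-u_\infty\in H^m(\R^n)$ for an integer $m>\frac n2+1$. If the classical solution of LLG with datum $u_0$ has a finite maximal existence time $T_*$, then $\|\n u(t)\|_{L^n(\R^n)}\to\infty$ as $t\nearrow T_*$.
\end{cor}

\begin{remark}
One cannot replace $L^n$ by weak $L^n$ in the first assertion, since $x/|x|$ is a time-independent weak solution from a ball in $\R^3$ to $\mathbb S^2$. The theorem also fails for $n=2$, where the $L^n$ norm of the gradient is controlled by the energy and LLG can nevertheless blow up \cite{wzz}.
\end{remark}

The outline of our argument (rescaling, backward uniqueness, unique continuation) is that of \cite{ess} and \cite{wang08}, and the choice of scales is that of \cite{ser}. The sources of the other techniques are indicated where they are used.

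\section{Motivation}\label{motivation}
\noindent
We collect here the three inequalities on which the proof rests.

\subsection{The local energy inequality}
Let $u$ be a strong solution. Since $\p_tu$ is tangent to $N$, (\ref{gilbert}) gives
$$|\tau(u)|=|\p_tu|\qquad\textrm{and}\qquad\p_tu\cdot\D u=\alpha|\p_tu|^2\, .$$
As $\p_tu,\n^2u\in L^2_{\loc}$, the map $t\mapsto\n u(t)$ is continuous from $(0,T)$ to $L^2_{\loc}(\Omega)$. For Lipschitz $\chi=\chi(x)$ with compact support in $\Omega$ we have
$$\frac d{dt}\int|\n u|^2\chi^2=-2\alpha\int|\p_tu|^2\chi^2-4\int\chi\,\p_tu\cdot(\n\chi\cdot\n)u\, ,$$
and therefore
\begin{equation}\label{lei}
\boxed{\ \frac d{dt}\int|\n u|^2\chi^2+\alpha\int|\p_tu|^2\chi^2\leq\frac4\alpha\int|\n u|^2|\n\chi|^2\, .\ }
\end{equation}
Define the scale-invariant quantity
$$\Phi(z,r)=\Phi_u(z,r):=r^{-n}\iint_{Q_r(z)}|\n u|^2\, .$$
Multiplying (\ref{lei}) by a cut-off in time, we find for a strong solution in $Q_r(z)$, $z=(x,t)$, that
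\begin{equation}\label{lei2}
\sup_{t-r^2/4<s<t}\int_{B_{r/2}(x)}|\n u(s)|^2+\iint_{Q_{r/2}(z)}|\p_tu|^2\leq Cr^{n-2}\,\Phi(z,r)\, .
\end{equation}

\subsection{Monotonicity at a fixed time}
Let $u\in H^2(B_R(x);N)$. Then $\n u\in L^4$ by the Gagliardo-Nirenberg inequality, so $f:=\tau(u)\in L^2$. Set
\begin{equation}\label{thetah}
\theta(x,r):=r^{2-n}\int_{B_r(x)}|\n u|^2\, ,\qquad h(x,r):=\bigg(r^{4-n}\int_{B_r(x)}|f|^2\bigg)^{1/2}\, .
\end{equation}
The tensor $T_{ij}:=\frac12|\n u|^2\delta_{ij}-\p_iu\cdot\p_ju$ lies in $W^{1,1}$ and satisfies $\p_iT_{ij}=-f\cdot\p_ju$. Testing with the radial field on $B_r(x)$ gives, for almost every $r<R$,
$$r\int_{\p B_r(x)}|\n u|^2\geq(n-2)\int_{B_r(x)}|\n u|^2-2r\int_{B_r(x)}|f||\n u|\, .$$
Hence $\p_r\theta\geq-2h\sqrt\theta/r$, and we obtain the well-known inequality
\begin{equation}\label{mono}
\boxed{\ \theta(x,r)^{1/2}\leq\theta(x,R)^{1/2}+\int_r^Rh(x,s)\,\frac{ds}s\qquad(0<r\leq R)\, .\ }
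\end{equation}
For $n\geq5$, an $L^2$ bound on $f$ does not prevent $h(x,s)$ from growing as $s\to0$. This is the term we shall have to control by other means.

\subsection{The complex gradient}
Put $\omega:=\alpha+i\beta$ and $\Theta(y):=P(y)-iJ(y)$. If $\beta\neq0$, then $J^2=-P$, so $\Theta J=i\Theta$. In all cases, a smooth solution of (\ref{llg}) thus satisfies
$$\Theta(u)(\p_tu-\omega\D u)=0\, .$$
Let $q=(q_1,\dots,q_n)$ with $q_k:=\Theta(u)\p_ku\in\mathbb C^L$. Differentiating the last identity in $x_k$, we get
$$(\p_t-\omega\D)q_k=-\p_k[\Theta(u)](\p_tu-\omega\D u)+\big((\p_t-\omega\D)[\Theta(u)]\big)\p_ku-2\omega\,\p_j[\Theta(u)]\,\p_j\p_ku\, .$$
Since $\n u=\mathrm{Re}\,q$, wherever $\n u$ and $\n^2u$ are bounded we have
\begin{equation}\label{qineq}
\boxed{\ |\p_tq-\omega\D q|\leq B(|q|+|\n q|)\ }
\end{equation}
with $B$ depending on these bounds.

\section{Proof of Theorem \ref{main}}
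\noindent
The second assertion of Theorem \ref{main} will follow from Lemmas \ref{epsreg} and \ref{bu} below. Lemma \ref{strong} reduces the first assertion to the second.

\begin{lemma}[$\e$-regularity, cf. \cite{mos05,dw} for $n\leq4$, and Lemma 1 of \cite{koch}]\label{epsreg}
There exist $\bar\e>0$ and constants $C_m$ such that every strong solution in $Q_1$ with $\Phi(0,1)\leq\bar\e$ is smooth on $\overline{Q_{1/4}}$ and satisfies $\|u\|_{C^m(\overline{Q_{1/4}})}\leq C_m$ for all $m$.
\end{lemma}

\begin{lemma}\label{strong}
A weak solution with $\n u\in L^\infty(0,T;L^n(\Omega))$ is strong.
\end{lemma}

\begin{lemma}[Backward uniqueness and unique continuation, cf. \cite{ess} for $\beta=0$]\label{bu}
Let $\mathcal H:=\{x\in\R^n:x_1\geq0\}$, and let $D$ be $\mathcal H$ or $\R^n$. Suppose that $w:D\times[0,T]\to\mathbb C^d$ is smooth and bounded, has bounded derivatives up to order two, and satisfies
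$$|\Lo w|\leq B(|w|+|\n w|)\, ,\qquad\Lo:=\p_t+\omega\D\, ,$$
for some $B<\infty$. Then $w\equiv0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $D=\mathcal H$ and $w(\cdot,0)=0$;
\item[(b)] $D=\R^n$ and $w=0$ on $\mathcal H\times[0,T]$.
\end{enumerate}
\end{lemma}

The lemmas depend on three technical propositions, which are proved in Section \ref{technical}.

\begin{prop}[Estimate at a fixed time]\label{slice}
There exist $E_0\in(0,1]$ and $C>0$ with the following property. Let $u\in H^2(B_4;N)$ and suppose that
$$E:=\int_{B_4}\big(|\n u|^2+|\tau(u)|^2\big)\leq E_0\, .$$
Then there is $\phi\in W^{1,4}(\R^n;[0,1])$, supported in $\overline{B_2}$, such that
\begin{equation}\label{sliceest}
\int|\n(\phi\n u)|^2\leq CE\qquad\textrm{and}\qquad\int_{B_1\cap\{\phi<1\}}|\n u|^2\leq CE^{1+\frac1n}\, .
\end{equation}
If $n=3$, then $\phi=1$ on $B_1$.
\end{prop}

\begin{prop}[Decay estimate]\label{decay}
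There exist $\e_0>0$ and $\vartheta\in(0,\frac1{16}]$ such that every strong solution in $Q_1$ with $\Phi(0,1)\leq\e_0$ satisfies $\Phi(0,\vartheta)\leq\vartheta^{3/2}\Phi(0,1)$.
\end{prop}

\begin{prop}[Carleman estimate]\label{carleman}
Let $0<t_1<t_2$, let $\psi\in C^\infty(\R)$ satisfy $\psi''\geq-\alpha/4$, and let $G\in C^\infty([t_1,t_2])$. Set
$$\varphi(x,t):=\frac{\psi(x_1)}t+G(t)\, .$$
Suppose that $w\in C^\infty(\R^n\times[t_1,t_2];\mathbb C^d)$ has compact support and vanishes at $t=t_1$ and $t=t_2$. Then, for $\sigma\in\{0,1\}$,
\begin{equation}\label{carl}
\iint t^2e^{2\varphi}|\Lo w|^2\geq\iint e^{2\varphi}\Big(\frac\alpha8\,t\,|\n w|^2+\V_\sigma|w|^2\Big)\, ,
\end{equation}
where
$$\V_\sigma:=\frac\alpha{2t}(\psi')^2+\frac{\sigma\alpha}{4t}(\psi-t^2G')+(t^2G')'-t\psi''''-1\, .$$
\end{prop}

We first deduce the lemmas from the propositions.

\medskip\noindent
{\bf Proof of Lemma \ref{epsreg}:}\quad
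Take $\bar\e:=2^{-n}\e_0$. For $z\in Q_{1/2}$ we have $\Phi(z,\frac12)\leq\e_0$. Iterating the rescaled Proposition \ref{decay} and using (\ref{lei2}), we obtain
\begin{equation}\label{morrey}
\iint_{Q_r(z)}\big(|\n u|^2+r^2|\p_tu|^2\big)\leq Cr^{n+\frac32}\qquad(z\in Q_{1/2},\ r\leq\tfrac14)\, .
\end{equation}
By Poincar\'e's inequality and Campanato's theorem, $u$ is H\"older continuous on $Q_{1/2}$ with exponent $\frac34$ in the parabolic distance $d$, with a uniform bound.

Next we bound the gradient. Fix $z_0\in Q_{3/8}$ and put $\A_0:=\A(u(z_0))$. Then
$$\A_0\p_tu-\D u=g:=(\A_0-\A(u))\p_tu-\II(u)(\n u,\n u)\, .$$
The H\"older bound and (\ref{morrey}) give $\iint_{Q_r(z_0)}|g|\leq Cr^{n+3/2}$ for $r\leq\frac18$.

The matrix $\A_0$ is unitarily diagonalizable, with eigenvalues among $\alpha$ and $\alpha\pm i\beta$. The fundamental solution $\Gamma$ of $\A_0\p_t-\D$ is therefore made of complex Gaussians, and $|\n\Gamma(z)|\leq Cd(z,0)^{-n-1}$. Consequently, the average of $|\n\Gamma(\cdot-\zeta)|$ over $Q_s(z_0)$ is at most $C(s+d(\zeta,z_0))^{-n-1}$.

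Let $\chi$ equal one on $Q_{1/16}(z_0)$ and vanish near the parabolic boundary of $Q_{1/8}(z_0)$. Then $(\A_0\p_t-\D)(\chi u)-\chi g$ is bounded in $L^1(Q_{1/8}(z_0))$ and vanishes on $Q_{1/16}(z_0)$. Representing $\chi u$ by means of $\Gamma$, we get for $s\leq\frac1{32}$
$$\frac1{|Q_s|}\iint_{Q_s(z_0)}|\n u|\leq C+C\sum_{j\geq3}(2^{-j})^{-n-1}(2^{-j})^{n+\frac32}\leq C\, .$$
Hence $|\n u|\leq C$ almost everywhere in $Q_{3/8}$.

Thus $\p_tu-\A(u)^{-1}\D u$ is bounded in $Q_{3/8}$. This linear system is strongly parabolic and has H\"older continuous coefficients. The interior $L^p$ and Schauder estimates for such systems \cite{sol}, followed by differentiation of the equation, give the asserted bounds. \hfill$\Box$

\medskip\noindent
{\bf Proof of Lemma \ref{strong}:}\quad
If $n\geq4$, then $|\n u|^2\in L^2_{\loc}$, so $\D u\in L^2_{\loc}$ and there is nothing more to prove. Let $n=3$. After rescaling and integrating in time, it is enough to prove the following statement at a fixed time. If $u:B_4\to N$ satisfies $\|\n u\|_{L^3(B_4)}\leq M$ and $\tau(u)=f\in L^2(B_4)$ in the sense of distributions, then
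\begin{equation}\label{h2}
\int_{B_1}|\n^2u|^2\leq C(M)\big(1+\|f\|_{L^2(B_4)}^2\big)\, .
\end{equation}

{\em Step 1.} There is $\e_1\in(0,1]$ such that, for $B_r(x)\subseteq B_4$,
\begin{equation}\label{smallh2}
\|\n u\|_{L^3(B_r(x))}\leq\e_1\quad\Longrightarrow\quad\int_{B_{r/2}(x)}|\n^2u|^2\leq C\Big(\frac1r+\int_{B_r(x)}|f|^2\Big)\, .
\end{equation}
To see this, scale to $B_r(x)=B_1$ and write the equation as $\D u-b_j\p_ju=f$, with matrices $|b_j|\leq C|\n u|$. Take $\chi\in C_0^\infty(B_1)$ equal to one on $B_{1/2}$. Then $v:=\chi u$ belongs to $W^{2,3/2}(B_1)$, and $\|\D v-b_j\p_jv\|_{L^2}\leq C(1+\|f\|_{L^2(B_1)})$. By the H\"older and Sobolev inequalities, for small $\e_1$ the operator $\D-b_j\p_j$ is an isomorphism from $W^{2,p}\cap W^{1,p}_0(B_1)$ to $L^p(B_1)$, with uniform bounds, for both $p=\frac32$ and $p=2$. This gives (\ref{smallh2}). In particular $u\in H^2_{\loc}(B_4)$.

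{\em Step 2.} For $x\in B_1$ let
$$\rho(x):=\sup\{r\leq1:\|\n u\|_{L^3(B_r(x))}\leq\e_1\}\, .$$
We claim that $\rho(x)\geq c(M)/(1+\|f\|_{L^2}^2)$. Let $\eta\in(0,1)$ be a small constant, and put $R_k:=\mu^k\eta/(1+\|f\|_{L^2}^2)$ with $\mu\in(0,1)$. Given $K\in\mathbb N$, one of the annuli $B_{R_k}(x)\setminus B_{R_{k+1}}(x)$ with $0\leq k<K$ carries at most $M^3/K$ of $\int|\n u|^3$. For this $k$, H\"older's inequality gives
$$\theta(x,R_k)\leq CM^2(K^{-2/3}+\mu)\leq\eta\, ,$$
if $K$ and $\mu$ are chosen in terms of $M$ and $\eta$. We also have $h(x,R_k)^2\leq\eta$. Rescale $B_{R_k}(x)$ to $B_4$, so that $E\leq5\eta$. Proposition \ref{slice} and the Sobolev inequality give $\|\n u\|^2_{L^3(B_{R_k/4}(x))}\leq C\eta\leq\e_1^2$ for small $\eta$. This proves the claim.

{\em Step 3.} By Vitali's lemma there are points $x_i\in B_1$, with $\rho_i:=\rho(x_i)$, such that the balls $B_{\rho_i/20}(x_i)$ are disjoint and the balls $B_{\rho_i/4}(x_i)$ cover $B_1$. Since $\rho$ is $1$-Lipschitz, the balls $B_{\rho_i/2}(x_i)$ have bounded overlap. Applying (\ref{smallh2}) on these balls, we get
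$$\int_{B_1}|\n^2u|^2\leq C\|f\|_{L^2}^2+C\sum_i\rho_i^{-1}\, .$$
For each $s$, the balls $B_{\rho_i}(x_i)$ with $s\leq\rho_i<2s$ have bounded overlap, and those with $\rho_i<1$ each carry $\e_1^3$ of $\int|\n u|^3$. There are therefore at most $C(1+M^3)$ of them. Summing over dyadic $s$ and using Step 2, we obtain (\ref{h2}). \hfill$\Box$

\medskip\noindent
{\bf Proof of Lemma \ref{bu}:}\quad
Replace $w$ by $e^{-\langle x\rangle}w$, where $\langle x\rangle:=(1+|x|^2)^{1/2}$, and enlarge $B$. We may then assume that $B\geq1$, and that $w$ and its derivatives up to order two are $O(e^{-\langle x\rangle})$. Set $T_0:=\alpha/(24B^2)$.

We use Proposition \ref{carleman} in the following way. Suppose that, after a translation in time, we work on $[t_1,t_2]\subset(0,T_0]$. Let $\chi(x_1,t)$ be a smooth cut-off with bounded derivatives, supported in the interior of $D$ in space, such that $\chi w$ vanishes at $t_1$ and $t_2$. With $Z:=\mathrm{supp}\,\n_{x,t}\chi\cap\mathrm{supp}\,w$, we have
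$$|\Lo(\chi w)|\leq B(|\chi w|+|\n(\chi w)|)+C_\chi e^{-\langle x\rangle}\mathbf 1_Z\, ,$$
where $C_\chi$ depends also on $w$ and $B$. Suppose that $e^\varphi$ and $\V_\sigma$ are bounded on the support of $\chi w$, and that $\V_\sigma\geq3B^2+1$ there. Then (\ref{carl}) applies to $\chi w$, by a further cut-off at spatial infinity. Since $3B^2t^2\leq\alpha t/8$, the terms containing $B$ are absorbed, and
\begin{equation}\label{absorbed}
\iint e^{2\varphi}|\chi w|^2\leq C_\chi'\,\sup_Ze^{2\varphi}\, ,
\end{equation}
with $C_\chi'$ independent of $\varphi$.

{\em Case (a).} It is enough to show that $w$ vanishes on some initial time interval, because the argument can then be restarted at the end of any such interval. We may thus assume $T\leq T_0$.

Fix a smooth nondecreasing function $p$ with $p(s)=s$ for $s\leq1$, $p''\geq-\alpha/4$, and $p$ constant for large $s$. Then $p+(p')^2\geq1$ on $[0,\infty)$. Fix also a smooth nondecreasing $g$ with $g=0$ on $(-\infty,2]$ and $g=1$ on $[3,\infty)$. Choose $\mu>0$ so that $\mu\,|s(s^2g'(s))'|\leq\alpha/8$ for all $s$. Finally choose $t_0>0$ with
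$$t_0\leq\frac T6\qquad\textrm{and}\qquad\frac{2\sup p}T\leq\frac\mu{t_0}\, .$$
Translate time so that $w$ vanishes at $t=t_0$, and work on $[t_0,T]$. For $\lambda\geq1$ take
$$\psi(x_1):=\lambda^2p(x_1/\lambda)\, ,\qquad G(t):=-\frac{\mu\lambda^2}{t_0}\,g(t/t_0)\, .$$
Then $\psi''\geq-\alpha/4$, $|\psi''''|\leq C$, $G'\leq0$ and $t(t^2G')'\geq-\alpha\lambda^2/8$. On $\mathcal H$ we have $\psi\geq0$ and $\psi+(\psi')^2\geq\lambda^2$. Hence $\V_1\geq\alpha\lambda^2/8-C$ on $\mathcal H$, and the conditions for (\ref{absorbed}) hold for large $\lambda$.

Given $\delta>0$, let $\chi$ equal one on $\{x_1\geq\delta,\ t\leq T/2\}$ and vanish for $x_1\leq\delta/2$ and near $t=T$. For $\lambda\geq3\delta$ we have
$$\varphi\leq0\ \ \textrm{if}\ t\geq\frac T2\, ,\qquad\varphi\leq\frac{\lambda\delta}{t_0}\ \ \textrm{if}\ 0\leq x_1\leq\delta\, ,\qquad\varphi\geq\frac{3\lambda\delta}{2t_0}\ \ \textrm{if}\ x_1\geq3\delta,\ t\leq2t_0\, .$$
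So (\ref{absorbed}) yields
$$\int_{t_0}^{2t_0}\!\!\int_{\{x_1\geq3\delta\}}|w|^2\leq C_\chi'\,e^{-\lambda\delta/t_0}\, .$$
Letting $\lambda\to\infty$ and then $\delta\to0$, we find that $w=0$ on $\mathcal H\times[t_0,2t_0]$.

{\em Case (b).} Fix a time in $(0,T)$. After a translation, it lies in the interior of an interval $[t_1,t_2]\subset(0,T_0]$ on which $w$ is defined. Choose a smooth $g(t)\geq0$ which vanishes on a neighborhood $I$ of this time and equals one near $t_1$ and $t_2$. Choose $\chi=\chi(t)$ which vanishes at $t_1$ and $t_2$, equals one on $I$, and has $\chi'$ supported in $\{g=1\}$.

Take $\psi:=\lambda x_1$ and $G:=-\mu\lambda^2g$. For $\mu>0$ small and fixed, $\V_0\geq\alpha\lambda^2/4-1$. On the support of $w$ we have $\psi\leq0$, so $\varphi\leq-\mu\lambda^2$ on $Z$. By (\ref{absorbed}), for every $R>0$ and all large $\lambda$,
$$e^{-2\lambda R/t_1}\int_I\int_{\{x_1\geq-R\}}|w|^2\leq C_\chi'\,e^{-2\mu\lambda^2}\, .$$
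Letting $\lambda\to\infty$ shows that $w=0$ on $\R^n\times I$. The endpoints $t=0,T$ follow by continuity. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main}:}\quad
We begin with the second assertion. Translate so that $(x_0,T)=(0,0)$, and suppose that
$$\|\n u(t_k)\|_{L^n(B_\rho)}\leq M\qquad\textrm{for some sequence}\ t_k\nearrow0\, .$$
We must show that the origin is regular. Since $\p_tu\in L^2$, we have $u(t_k)\to u(0)$ in $L^2(B_\rho)$. Hence $\n u(0)\in L^n(B_\rho)$.

Set $r_k:=|t_k|^{1/2}$, $R_k:=\rho/r_k$ and $u_k(x,t):=u(r_kx,r_k^2t)$. The functions $g_k:=|\n u_k(\cdot,-1)|^2\mathbf 1_{B_{R_k}}$ are bounded in $L^{n/2}(\R^n)$. As $n\geq3$, a subsequence converges weakly in this space to some $g\geq0$. Define
$$W(y,\ell):=\ell^{2-n}\int g(x)e^{-2|x-y|/\ell}\,dx\, .$$
By H\"older's inequality $W\leq C\|g\|_{L^{n/2}}$. Approximating $g$ by compactly supported continuous functions, we see that
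\begin{equation}\label{W}
\lim_{\ell\searrow0}\,\sup_yW(y,\ell)=0\qquad\textrm{and}\qquad\lim_{|y|\to\infty}W(y,1)=0\, .
\end{equation}

{\em Step 1: weighted energy.} For large $k$, let $\chi_k\in C_0^\infty(B_{R_k};[0,1])$ equal one on $B_{R_k/2}$, with $|\n\chi_k|\leq1$. Put
$$I_k(y,\ell,t):=\int|\n u_k(x,t)|^2\chi_k^2\,e^{-2|x-y|/\ell}\,dx\, .$$
Apply (\ref{lei}) with $\chi=\chi_ke^{-|x-y|/\ell}$. The time integral over $(-1,0)$ of the term containing $\n\chi_k$ is at most
$$Ce^{-(R_k-2|y|)/\ell}\,r_k^{-n}\,\|\n u\|^2_{L^2(\Omega_T)}\, ,$$
which tends to zero for fixed $y$ and $\ell$. Gr\"onwall's inequality therefore gives
\begin{equation}\label{gron}
I_k(y,\ell,t)\leq e^{8(t-s)/(\alpha\ell^2)}\big(I_k(y,\ell,s)+o(1)\big)\qquad(k\to\infty)\, ,
\end{equation}
uniformly for $-1\leq s\leq t<0$. Moreover,
\begin{equation}\label{init}
\limsup_{k\to\infty}I_k(y,\ell,-1)\leq\ell^{n-2}W(y,\ell)\, .
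\end{equation}

{\em Step 2: a smooth limit on a slab and on a half-space.} By (\ref{gron}) and (\ref{init}), for $\ell\leq1$,
$$\limsup_{k\to\infty}\Phi_{u_k}\big((y,-1+\ell^2),\ell\big)\leq CW(y,\ell)\, .$$
Using (\ref{W}), fix $\ell\in(0,\frac12]$ so that the right-hand side is less than $\bar\e$ for every $y$. Set $s_1:=-1+\ell^2$ and $s_0:=s_1-\ell^2/16$. From (\ref{gron}) and (\ref{init}) with weight scale $1$, we also have
$$\limsup_{k\to\infty}\,\sup_{s_1\leq s\leq0}\Phi_{u_k}\big((y,s),\ell\big)\leq C\ell^{2-n}W(y,1)\, .$$
By (\ref{W}) there is $R$ such that this is less than $\bar\e$ whenever $|y|\geq R$.

Lemma \ref{epsreg} now applies on all of these cylinders, for $k$ large depending on $y$. A subsequence of $u_k$ therefore converges, locally uniformly with all derivatives, on
$$\big(\R^n\times[s_0,s_1]\big)\ \cup\ \big(\{x_1\geq R\}\times[s_0,0]\big)\, .$$
The limit $U$ is a smooth solution of (\ref{llg}) on this set, and each of its derivatives is bounded there.

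{\em Step 3: the limit is constant in space.} For every $\Lambda>0$,
$$\|\n u_k(0)\|_{L^n(B_\Lambda)}=\|\n u(0)\|_{L^n(B_{\Lambda r_k})}\to0\, .$$
Hence $\n U(\cdot,0)=0$ on $\{x_1\geq R\}$. The complex gradient $q:=\Theta(U)\n U$ satisfies (\ref{qineq}). After reversing time, Lemma \ref{bu}(a) shows that $q=0$ on $\{x_1\geq R\}\times[s_0,0]$. Lemma \ref{bu}(b) then shows that $q=0$ on $\R^n\times[s_0,s_1]$. In particular, $\n u_k(\cdot,s_1)\to0$ locally uniformly in $\R^n$.

{\em Step 4: conclusion.} The sequence $I_k(0,2,s_1)$ is bounded, by (\ref{gron}) and (\ref{init}). For every $\Lambda>0$ we have
$$I_k(0,1,s_1)\leq\int_{B_\Lambda}|\n u_k(s_1)|^2+e^{-\Lambda}I_k(0,2,s_1)\, .$$
Thus $I_k(0,1,s_1)\to0$. Using (\ref{gron}) once more, now with $s=s_1\leq-\frac34$, we find that $\Phi_{u_k}(0,\frac12)\to0$. By Lemma \ref{epsreg}, $u_k$ is smooth on $\overline{Q_{1/8}}$ for large $k$. The origin is therefore regular for $u$, and the second assertion is proved.

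For the first assertion, Lemma \ref{str\mbox{}ong} shows that $u$ is strong. The second assertion, applied with any $t_0\in(0,T]$ as the final time, shows that each $z_0=(x_0,t_0)\in\Omega\times(0,T]$ is regular. In particular $\Phi(z_0,r)<\bar\e$ for some small $r$. If $t_0<T$, then also $\Phi((x_0,t_0+\delta),r)<\bar\e$ for small $\delta>0$, and Lemma \ref{epsreg} gives smoothness in a full neighborhood of $z_0$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cauchy}:}\quad
By \cite[Section 1]{mel12}, the classical solution is smooth for $0<t<T_*$, satisfies the global energy identity, and can be continued as long as $\|\n u(t)\|_{L^\infty}$ stays bounded. In particular it is a strong solution in $\R^n\times(0,T_*)$.

If the corollary failed, every point $(x,T_*)$ would be regular by Theorem \ref{main}. Moreover, $\Phi((x,T_*),\frac12\sqrt{T_*})\to0$ as $|x|\to\infty$, so Lemma \ref{epsreg} bounds $\n u$ near time $T_*$ outside a compact set. Then $\n u$ would be bounded on $\R^n$ up to time $T_*$, contradicting maximality. \hfill$\Box$

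\section{Proofs of technical propositions}\label{technical}

\subsection{Proof of Proposition \ref{slice}}
We remove the set where the integral in (\ref{mono}) is large, using a cut-off built from a potential of Wolff type (cf. \cite{km}). The energy of the removed set is estimated by a covering argument of the kind used for varifolds \cite{all}. On the remaining set we absorb the nonlinearity by interpolation, as in Moser's work \cite{mos15}, using Hedberg's pointwise method \cite{hed}.

Let $f:=\tau(u)$, extended by zero outside $B_4$. For $j\in\mathbb Z$ put $r_j:=2^{-j}$ and $h_j(x):=h(x,r_j)$, with $h$ as in (\ref{thetah}). By (\ref{mono}),
\begin{equation}\label{dyadic}
\theta(x,r)^{1/2}\leq E^{1/2}+C\sum_{i=0}^jh_i(x)\qquad(x\in B_2,\ j\geq0,\ r_{j+1}\leq r\leq1)\, .
\end{equation}
With $\eta(x):=\min\{1,(2-|x|)_+\}$, define
$$\tilde h_j(x):=r_j^{(4-n)/2}\,\big\|\eta\big((\cdot-x)/r_j\big)f\big\|_{L^2}\, ,\qquad\Psi:=\min\Big\{1,\sum_{j\geq0}\tilde h_j\Big\}\, .$$
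By the triangle inequality in $L^2$, each $\tilde h_j$ is Lipschitz, and
\begin{equation}\label{htilde}
h_j\leq\tilde h_j\leq Ch_{j-1}\, ,\qquad|\n\tilde h_j|\leq Cr_j^{-1}h_{j-1}\quad\textrm{a.e.}
\end{equation}
We need two facts about $\Psi$.

\begin{clm}\label{cap}
If $E\leq1$, then $\Psi\in W^{1,4}(\R^n)$ and $\int|\n\Psi|^4\leq CE$.
\end{clm}

\begin{clm}\label{mass}
If $\kappa>0$ and $E$ is sufficiently small in terms of $\kappa$, then
$$\int_{B_1\cap\{\Psi>\kappa\}}|\n u|^2\leq CE^{1+\frac1n}\, .$$
\end{clm}

We assume the claims for now and prove the proposition. Let $\kappa\in(0,\frac12]$, to be fixed below, and assume $E_0\leq\kappa^2$. For $1\leq a<b\leq2$ set
$$\mathcal U_b:=\{|x|<b,\ \Psi<\kappa b\}\, ,\qquad Y(b):=\int_{\mathcal U_b}|\n u|^4<\infty\, ,$$
and define $\mathcal U_a$ and $Y(a)$ in the same way. Let $\zeta$ equal one on $(-\infty,a]$, vanish on $[b,\infty)$, and be affine in between. Put
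$$\phi:=\zeta(|x|)\,\zeta(\Psi/\kappa)\, ,\qquad V:=\phi\n u\, .$$
Then $\phi\in W^{1,4}$ equals one on $\mathcal U_a$ and vanishes outside $\mathcal U_b$. Since $\n u\in H^1\cap L^4(B_4)$, we have $V\in H^1(\R^n)$.

Integration by parts gives
$$\int\phi^2|\n^2u|^2\leq2\int\phi^2|\D u|^2+C\int|\n\phi|^2|\n u|^2$$
for smooth $\phi$, and for our $\phi$ by mollification. By Claim \ref{cap},
$$\int|\n\phi|^2|\n u|^2\leq\frac C{(b-a)^2}\Big(E+\kappa^{-2}E^{1/2}Y(b)^{1/2}\Big)\leq Y(b)+\frac{CE}{\kappa^4(b-a)^4}\, .$$
As $|\D u|\leq|f|+C|\n u|^2$, it follows that
\begin{equation}\label{gradV}
\int|\n V|^2\leq C\Big(Y(b)+\frac E{\kappa^4(b-a)^4}\Big)\, ,
\end{equation}
with $C$ independent of $\kappa$.

If $x\in\mathcal U_b$, then $\sum_{j\geq0}h_j(x)\leq2\kappa$. Hence
$$r^{2-n}\int_{B_r(x)}|V|^2\leq C\kappa^2\qquad\textrm{for all}\ r>0\, ,$$
by (\ref{dyadic}) when $r\leq1$, and because $E\leq\kappa^2$ when $r>1$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator. For almost every $x\in\mathcal U_b$ and all $r>0$,
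$$|V(x)|\leq\frac1{|B_r|}\int_{B_r(x)}|V|+Cr\,\mathcal M(|\n V|)(x)\leq\frac{C\kappa}r+Cr\,\mathcal M(|\n V|)(x)\, .$$
Optimizing in $r$ gives $|V|^2\leq C\kappa\,\mathcal M(|\n V|)$ on $\mathcal U_b$, and $V=0$ elsewhere. The maximal inequality now yields
$$Y(a)\leq\int|V|^4\leq C\kappa^2\int|\n V|^2\, .$$
In view of (\ref{gradV}), we can fix $\kappa$ so that
$$Y(a)\leq\tfrac1{32}Y(b)+C(b-a)^{-4}E\qquad(1\leq a<b\leq2)\, .$$
Iterating along $a_i:=2-2^{-i-1}$, $i\geq0$, and using $Y(2)<\infty$, we get $Y(\frac32)\leq CE$.

Finally take $a=1$ and $b=\frac32$. The first estimate in (\ref{sliceest}) follows from (\ref{gradV}). The second follows from Claim \ref{mass}, since $\phi=1$ on $B_1\cap\{\Psi\leq\kappa\}$. If $n=3$, then $h_j\leq(Er_j)^{1/2}$, so that $\Psi\leq CE^{1/2}\leq\kappa$ everywhere when $E_0$ is small. \hfill$\Box$

\medskip\noindent
{\bf Proof of Claim \ref{cap}:}\quad
Fix $m\in\mathbb N$, let $\Psi_m:=\sum_{j=0}^m\tilde h_j$, and consider the nonempty closed set $F:=\{\Psi_m\leq1\}$. Since $E\leq1$,
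\begin{equation}\label{onF}
\sum_{j=-3}^mh_j\leq C\qquad\textrm{on}\ F\, .
\end{equation}
Put $\Sigma:=\sum_{j=-1}^mr_j^{-4}h_j^3$. On $F$, for $-1\leq j\leq m$, we have
$$r_j^{-1}h_j\leq\min\{Cr_j^{-1},\,r_j^{1/3}\Sigma^{1/3}\}\, .$$
Use the first bound when $r_j\geq\Sigma^{-1/4}$ and the second otherwise. Together with (\ref{htilde}), this gives $|\n\Psi_m|^4\leq C\Sigma$ almost everywhere on $F$.

Since $r_j^{-4}h_j(x)^2=r_j^{-n}\int_{B_{r_j}(x)}|f|^2$, Fubini's theorem shows that
$$\int_F\Sigma\,dx=\int|f(y)|^2\,\bigg[\sum_{j=-1}^mr_j^{-n}\int_{F\cap B_{r_j}(y)}h_j(x)\,dx\bigg]\,dy\, .$$
Given $y$, let $\bar y$ be a nearest point of $F$. If $x\in F\cap B_{r_j}(y)$, then $|y-\bar y|<r_j$. Thus $B_{r_j}(x)\subset B_{r_{j-2}}(\bar y)$, and $h_j(x)\leq Ch_{j-2}(\bar y)$. By (\ref{onF}) at $\bar y$, the bracket is at most $C$.

We conclude that $\int|\n\min\{1,\Psi_m\}|^4\leq CE$, uniformly in $m$. The functions $\min\{1,\Psi_m\}$ are supported in $\overline{B_6}$ and increase to $\Psi$, so the claim follows. \hfill$\Box$

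\medskip\noindent
{\bf Proof of Claim \ref{mass}:}\quad
For $x\in B_1$, let $j(x)$ be the least $j\geq0$ with $h_j(x)>r_j$, and let $j(x)=\infty$ if there is none. For small $E$ we have $j(x)\geq3$. When $0\leq j<j(x)$, we interpolate between the bounds $h_j(x)\leq r_j$ and $h_j(x)^2\leq Er_j^{4-n}$:
\begin{equation}\label{interp}
h_j(x)\leq r_j^{1-\frac1n}\big(Er_j^{4-n}\big)^{\frac1{2n}}\leq E^{\frac1{2n}}r_j^{\frac12}\, .
\end{equation}
If $j(x)=\infty$, then (\ref{htilde}) and (\ref{interp}) give $\Psi(x)\leq CE^{1/(2n)}\leq\kappa$.

So at every $x\in B_1\cap\{\Psi>\kappa\}$ the radius $s:=r_{j(x)}\leq\frac18$ is defined, and $s^{n-2}<\int_{B_s(x)}|f|^2$. By (\ref{dyadic}) with $j=j(x)-1$ and (\ref{interp}), we have $\theta(x,5s)\leq CE^{1/n}$. Therefore
$$\int_{B_{5s}(x)}|\n u|^2\leq CE^{\frac1n}s^{n-2}\leq CE^{\frac1n}\int_{B_s(x)}|f|^2\, .$$
By Vitali's lemma we can choose disjoint balls $B_s(x)$ whose fivefold dilations cover $B_1\cap\{\Psi>\kappa\}$. Summing over them proves the claim. \hfill$\Box$

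\subsection{Proof of Proposition \ref{decay}}
Write $\n u=\phi\n u+(1-\phi)\n u$ in Proposition \ref{slice}. For $|\xi|\leq\frac12$ we obtain
\begin{equation}\label{transl}
\int_{B_{1/2}}|\n u(x+\xi)-\n u(x)|^2\,dx\leq C\big(|\xi|^2E+E^{1+\frac1n}\big)\, .
\end{equation}
This also holds when $E>E_0$, since the left-hand side is at most $4E$.

Now let $u$ be a strong solution in $Q_1$, and put $m:=\Phi(0,1)$. For $|\xi|\leq\frac1{16}$ and $t\in(-\frac14,0)$ define
$$X(t):=\int_{B_{1/16}}|\n u(x+\xi,t)-\n u(x,t)|^2\,dx\, ,\qquad E(t):=\int_{B_{1/2}\times\{t\}}\big(|\n u|^2+|\p_tu|^2\big)\, .$$
By (\ref{lei2}), $X(t)\leq Cm$ and $\int_{-1/4}^0E(t)\,dt\leq Cm$. At almost every time we may apply (\ref{transl}), after rescaling $B_{1/2}$ to $B_4$. Since $\min\{m,E^{1+1/n}\}\leq m^{1/(n+1)}E$, we get
\begin{equation}\label{transl2}
\int_{-1/4}^0X(t)\,dt\leq Cm\big(|\xi|^2+m^{\frac1{n+1}}\big)\, .
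\end{equation}

The rest is a standard compactness argument. Suppose that, for the value of $\vartheta$ chosen below, no $\e_0$ works. Then there are strong solutions $u_k$ with $0<m_k:=\Phi_{u_k}(0,1)\to0$ and $\Phi_{u_k}(0,\vartheta)>\vartheta^{3/2}m_k$. Let $a_k$ be the mean of $u_k$ on $Q_{1/2}$, and set $v_k:=(u_k-a_k)/\sqrt{m_k}$.

By (\ref{lei2}), $v_k$ is bounded in the space-time Sobolev space $H^1(Q_{1/2})$. Along a subsequence, $v_k\to v$ weakly in $H^1(Q_{1/2})$ and strongly in $L^2(Q_{1/2})$, while $u_k$ converges almost everywhere to a constant $a\in N$. Since
$$\|\A(u_k)\p_tv_k-\D v_k\|_{L^1(Q_{1/2})}\leq C\sqrt{m_k}\, ,$$
the limit solves $\A(a)\p_tv=\D v$, and $\iint_{Q_{1/2}}|\n v|^2\leq1$. Interior estimates for this constant-coefficient system give $|\n v|^2\leq C_*$ on $Q_{1/4}$, with $C_*$ independent of $\vartheta$. We choose $\vartheta\leq\frac1{16}$ with $C_*|Q_1|\vartheta^2<\vartheta^{3/2}$.

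Let $\varrho_s$ be a standard spatial mollifier, with $s\leq\frac1{16}$. By (\ref{transl2}),
$$\limsup_{k\to\infty}\|\n v_k-\varrho_s*\n v_k\|_{L^2(Q_{1/16})}\leq Cs\, .$$
For fixed $s$, we have $\varrho_s*\n v_k\to\varrho_s*\n v$ in $L^2(Q_{1/16})$. Hence $\n v_k\to\n v$ strongly in $L^2(Q_{1/16})$, and
$$\vartheta^{3/2}\leq\lim_{k\to\infty}\vartheta^{-n}\iint_{Q_\vartheta}|\n v_k|^2\leq C_*|Q_1|\vartheta^2\, ,$$
a contradiction. \hfill$\Box$

\subsection{Proof of Proposition \ref{carleman}}
We use the commutator method with the factor $t^2$, as in \cite{ess}. The splitting of a complex diffusion into symmetric and antisymmetric parts is as in \cite{ekpv}.

Put $v:=e^\varphi w$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^n;\mathbb C^d)$. The operators
$$H:=\D+t^{-2}(\psi')^2\qquad\textrm{and}\qquad K:=2\psi'\p_1+\psi''$$
are symmetric and antisymmetric, respectively. We have $e^\varphi\Lo w=\p_tv+Sv+Av$, where
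$$S:=\alpha H-\frac{i\beta}tK+\frac\psi{t^2}-G'\qquad\textrm{and}\qquad A:=i\beta H-\frac\alpha tK$$
are again symmetric and antisymmetric. Expand the square, discard the term $t^2\|\p_tv+Av\|^2$, and integrate by parts in time. This gives
\begin{equation}\label{square}
\int t^2\|e^\varphi\Lo w\|^2\,dt\geq\int\Big(t^2\|Sv\|^2+\big\langle\big(t^2[S,A]-(t^2S)_t\big)v,v\big\rangle\Big)\,dt\, .
\end{equation}
Using $\alpha^2+\beta^2=1$, $[\psi,\D]=-K$ and $[\psi,K]=-2(\psi')^2$, we compute
\begin{align*}
t^2[S,A]&=t[K,H]-i\beta K+\frac{2\alpha}t(\psi')^2\, ,\\
-(t^2S)_t&=-2\alpha t\D+i\beta K+(t^2G')'\, ,\\
[K,H]&=-4\p_1(\psi''\p_1\,\cdot\,)-\psi''''+\frac4{t^2}\psi''(\psi')^2\, .
\end{align*}
The two terms containing $\beta$ cancel. Since $2\alpha+4\psi''\geq\alpha$, the integrand on the right of (\ref{square}) is at least
\begin{equation}\label{lower}
t^2\|Sv\|^2+\alpha t\|\n v\|^2+\frac\alpha t\|\psi'v\|^2+\int\big((t^2G')'-t\psi''''\big)|v|^2\,dx\, .
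\end{equation}

Next, $|\langle Kv,v\rangle|\leq2\|\psi'v\|\,\|\p_1v\|$. Writing out $t\langle Sv,v\rangle$, we therefore find
$$\frac1t\int(\psi-t^2G')|v|^2\,dx\leq t^2\|Sv\|^2+\|v\|^2+2t\|\n v\|^2+\frac1t\|\psi'v\|^2\, .$$
We also have
$$t\|e^\varphi\n w\|^2\leq2t\|\n v\|^2+\frac2t\|\psi'v\|^2\, .$$
Multiply these two inequalities by $\sigma\alpha/4$ and $\alpha/8$, respectively. They show that (\ref{lower}) is at least $\frac\alpha8t\|e^\varphi\n w\|^2+\int\V_\sigma|v|^2\,dx$, which proves (\ref{carl}). \hfill$\Box$

\end{document}
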